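\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}

\title{Dynamic Carpooling with Discrepancy Two and Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully-dynamic carpooling problem, edges are inserted into and deleted from a graph on $n$ vertices, and we must maintain an orientation in which every vertex has nearly equal in-degree and out-degree. The recourse is the number of edges that we reverse. Efron, Patel and Stein achieved discrepancy $3$ with worst-case recourse $O(\log^2 n)$.

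We maintain discrepancy $2$ at all times with $O(1)$ expected amortized recourse against an oblivious adversary. Both bounds are optimal. Against an adaptive adversary, we give a deterministic algorithm with discrepancy $2$ and amortized recourse $O(\log n)$.
\end{abstract}

\section{Introduction}

The graphical carpooling problem asks for an orientation $H$ of a graph $G=(V,E)$ with small \emph{discrepancy} $\max_{v}|\deg_H^+(v)-\deg_H^-(v)|$. It models people who share rides in pairs and want to split the driving fairly \cite{FW83,AAN98}. A fixed graph always has an orientation of discrepancy at most $1$. When edges arrive online and must be oriented irrevocably, no constant bound is possible. An adaptive adversary can force discrepancy $\Omega(n)$ \cite{AAN98}. Against an oblivious adversary the optimal discrepancy after $T$ arrivals is $\Theta((\log T)^{1/3})$, where the upper bound is a recent result of Lei \cite{Lei26}.

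Gupta et al.\ \cite{GGKKS22} introduced the \emph{fully-dynamic} problem, in which edges also depart and the algorithm may reverse old edges. The number of reversals is its \emph{recourse}. They obtained discrepancy $O(\log^7 n)$ with amortized recourse $O(\log^5 n)$. Efron, Patel and Stein \cite{EPS24} improved this to discrepancy $3$ with worst-case recourse $O(\log^2 n)$. Both algorithms are deterministic. The second one cancels imbalance along cycles and paths of logarithmic length. This looks hard to avoid, since a graph of large degree need not contain any shorter cycle. Our main result is that the recourse need not depend on $n$ at all.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for the fully-dynamic graphical carpooling problem that has discrepancy at most $2$ at all times, and whose expected total recourse on any fixed sequence of $T$ updates is $O(T)$.
\end{theorem}

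Neither bound can be improved. With discrepancy $1$, a path must be oriented consistently. Take two paths on $\lfloor n/2\rfloor$ vertices each, and join a fixed end of the first alternately to the two ends of the second, deleting the previous joining edge each time. This forces amortized recourse $\Omega(n)$. With discrepancy $2$, a star with eight edges has at least three edges in each direction. Deleting five random edges then forces a reversal with constant probability, and repeating this gives amortized recourse $\Omega(1)$.

Theorem~\ref{thm:main} also shows that any superconstant lower bound on amortized recourse must exploit adaptivity. For adaptive adversaries we prove the following.

\begin{theorem}\label{thm:det}
For every integer $D\ge2$ there is a deterministic algorithm for the fully-dynamic graphical carpooling problem with discrepancy at most $D$ and amortized recourse $O(1+\log n/\log D)$.
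\end{theorem}

Both of our recourse bounds are amortized, so the worst-case bound of \cite{EPS24} is not superseded. We do not know whether constant discrepancy and constant recourse can be achieved together against an adaptive adversary.

The idea behind Theorem~\ref{thm:main} is to let imbalance cancel by averaging. We split the edges into classes whose degrees $K_1,K_2,\dots$ grow doubly exponentially. A random orientation of class $j+1$ leaves each vertex with an imbalance much smaller than $K_j$. The vertex passes this imbalance to its neighbors by slightly biasing its edges of class $j$. The neighbors pass it on through class $j-1$, and so forth. If the girth exceeds a constant, the random signs have almost completely cancelled after five such steps. The Lov\'asz Local Lemma makes this cancellation hold everywhere. To prevent an update from disturbing every class, we report it to class $j$ only as part of a batch, inside which most signs cancel. Theorem~\ref{thm:det} rests on a separate observation: when a search for a short augmenting path fails, reversing a single path lets us remove many edges in short directed cycles.

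Several ingredients come from earlier work. Setting aside short directed cycles to obtain a graph of high girth is the idea of \cite{EPS24}. Pairing edges into paths is standard in distributed degree splitting \cite{GHKMSU20}, and rounding one bit at a time is classical \cite{LSV86}. Dynamic versions of the Moser--Tardos algorithm \cite{MT10} were given by Haeupler et al.\ \cite{HMRST26} and by Ghaffari and Peng \cite{GP26}. The latter use theirs to split graphs of maximum degree $\Delta$ with discrepancy $\Delta/\mathrm{polylog}\,\Delta$ in constant time per update. We prove the simple variant that we need. We have not optimized running times or constants, and the constant in Theorem~\ref{thm:main} is very large.

A closely related problem is to keep the maximum out-degree small in a dynamic sparse graph. The $O(\log n)$ amortized bound of Brodal and Fagerberg \cite{BF99} for that problem was recently improved \cite{HW26,DENS26}. However, Dhulipala and Gowda \cite{DG26} proved that constant out-degree requires $\Omega(2^{\log^* n})$ amortized reversals, even offline and on forests. The algorithm of \cite{EPS24} maintains such an orientation as a subroutine. Theorem~\ref{thm:main} shows that carpooling is strictly easier.

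\section{Preliminaries}

\textbf{Notation.} Graphs may have parallel edges. We ignore loops, which do not affect the discrepancy. The \emph{girth} is the length of a shortest cycle. Each edge has two \emph{ends}, one at each endpoint. A \emph{fractional orientation} $x$ gives every end a value in $[-1,1]$, with opposite values at the two ends of an edge. An orientation is the case where all values are $\pm1$, with $+1$ at the tail. The \emph{imbalance} $\partial x(v)$ is the sum of the values of the ends at $v$. For a vector $w$ that changes over time, $\TV(w)=\sum_t\|w^{(t)}-w^{(t-1)}\|_1$ is its total variation.

\begin{definition}[Fully-Dynamic Graphical Carpooling]
The graph starts with no edges, and each update inserts or deletes one edge. After each update the algorithm outputs an orientation $x$. Its discrepancy is the largest value of $\|\partial x\|_\infty$, and its total recourse is the number of times that an edge changes direction. An \emph{oblivious} adversary fixes the updates in advance. An \emph{adaptive} adversary sees the previous orientations.
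\end{definition}

Our randomized algorithm is a sequence of stages, each of which reads the output of earlier stages and has its own randomness. We analyze a stage by conditioning on the earlier ones, which makes its input a fixed sequence.

We use the following form of the Moser--Tardos theorem \cite[Theorem~1.2]{MT10}. Consider finitely many constraints on independent random variables. Suppose that each is violated with probability at most $p$ and shares variables with at most $m$ others, and that $p\le q(1-q)^m$ for some $q\in(0,1)$. Start from a random assignment and repeatedly redraw the variables of a violated constraint, chosen by any rule. Then each constraint is chosen at most $q/(1-q)$ times in expectation.

\begin{lemma}\label{lem:lll}
Let $d\ge10$, and let $\emptyset=\mathcal A_0,\mathcal A_1,\dots,\mathcal A_T$ be a fixed sequence of finite sets of constraints on independent random variables. Suppose that in each $\mathcal A_t$, every constraint reads at most $d$ variables, every variable is read by at most $d$ constraints, and every constraint is violated with probability at most $d^{-20}$. Let $N=\sum_t|\mathcal A_t\setminus\mathcal A_{t-1}|$. Starting from a random assignment, an online algorithm can satisfy $\mathcal A_t$ at every time $t$ by redrawing variables. Each redraw is a \emph{renewal} or a \emph{repair}, and the following hold.
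\begin{enumerate}
\item The schedule of renewals depends only on the sequence $(\mathcal A_t)$, and there are at most $N/d^4$ of them.
\item The expected number of repairs is at most $N/d^{15}$.
\item During any interval of times in which a variable is not renewed, fewer than $d^6$ constraints that read it enter.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard every entering constraint as a new copy. Each variable has a counter, which counts the constraint copies created so far that read its current copy. At time $t$, while some counter is at least $d^6$, we \emph{renew} its variable: we replace it by a freshly drawn copy with counter $0$, and replace each constraint of $\mathcal A_t$ that reads it by a new copy. Then we run Moser--Tardos on $\mathcal A_t$, and call its redraws repairs.

The third property is immediate. Entering constraints add at most $dN$ to the sum of the counters, and a renewal lowers this sum by at least $d^6-d^2$. This gives the first property, and shows that there are at most $2N$ constraint copies.

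Now form a single instance from all constraint copies on which Moser--Tardos is ever run. Each variable copy is read by fewer than $d^6$ of them, so we may take $m=d^7$ and $q=2d^{-20}$. Our repairs are an initial segment of a run of Moser--Tardos on this instance. Their expected number is therefore at most $2N\cdot 3d^{-20}\cdot d\le N/d^{15}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Handling High Girth Graphs}

Almost all of the work goes into the following special case.

\begin{lemma}\label{lem:girth}
Theorem~\ref{thm:main} holds for update sequences in which the graph always has girth greater than $40$.
\end{lemma}

Let $K$ be a sufficiently large absolute constant, and set
\[
K_0=1,\qquad K_j=\big\lceil K^{1.1^j}\big\rceil\quad(j\ge1).
\]
In particular $K_{j+1}\ge10^5K_j$. The constants hidden in our recourse bounds may depend on $K$. Those hidden in our bounds on imbalances do not.

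The proof uses three lemmas. The first groups the edges into short paths and sorts these into classes. We orient each path consistently, so that it contributes nothing to its interior vertices. We can then treat it as a single edge with two ends.

\begin{lemma}\label{lem:links}
In a graph of girth greater than $40$ undergoing a fixed sequence of $T$ updates, we can maintain a partition of the edges into paths with at most four edges, called \emph{links}. Each link has a \emph{class} $j\ge0$, and some ends of links of positive class are marked as \emph{sending}. These attributes are fixed when the link is created. For each $j\ge1$, some vertices are designated \emph{$j$-ready}. After every update the following hold.
\begin{enumerate}
\item[(L1)] Every vertex has at most $2K_{j+1}$ ends of class $j$.
\item[(L2)] For $j\ge1$, a vertex has exactly $K_j$ sending ends of class $j$ if it is $j$-ready, and none otherwise. Every vertex has at most $K_j+1$ ends of class $j$ whose opposite end is sending.
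\item[(L3)] A vertex with an end of class $j$ is $i$-ready for all $1\le i<j$.
\end{enumerate}
The number $C$ of creations and destructions of links satisfies $\E\, C=O(T)$.
\end{lemma}

Call a link \emph{low} if its class is at most $5$, and \emph{high} otherwise. By (L1), the low links form a graph of maximum degree at most $\Delta:=4K_6$. The second lemma, which is the core of the argument, orients the high links.

\begin{lemma}\label{lem:balance}
Fix a sequence of link partitions as in Lemma~\ref{lem:links}, with $C$ creations and destructions. We can maintain a fractional orientation $x$ of the links that is $\pm1$ on high links, has $|x|\le1/2$ on low links, and satisfies $\|\partial x\|_\infty\le1/(10\Delta)$. The expected number of times that the value of a link changes is $O(C)$.
\end{lemma}

The third lemma rounds the low links.

\begin{lemma}\label{lem:round}
Fix a constant $\Delta$. Consider a fixed sequence of triples $(\Gamma,\beta,x)$, where $\Gamma$ is a graph of maximum degree at most $\Delta$, $\beta\in\mathbb Z^V$, and $x$ is a fractional orientation of $\Gamma$ with $|x|\le1/2$ and $\|\beta+\partial x\|_\infty\le1/(10\Delta)$. Initially $\Gamma$ has no edges and $\beta=0$. Let $M$ be the total number of edge updates and changes to entries of $\beta$ and $x$. We can maintain an orientation $x'$ of $\Gamma$ with $\|\beta+\partial x'\|_\infty\le2$ and expected total recourse $O(M)$.
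\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
Apply Lemmas~\ref{lem:links} and~\ref{lem:balance}. Then apply Lemma~\ref{lem:round}, with $\Gamma$ the graph of low links and $\beta$ the imbalance due to the high links. Here $\E\, M=O(\E\, C)=O(T)$. The resulting orientation has discrepancy at most $2$. Creating or reversing a link reverses at most four edges, so the expected total recourse is $O(T)$.
\end{proof}

\subsection{Building the Links}

We first arrange that an edge with a large label joins vertices of large degree, while no vertex has too many edges with a small label.

\begin{claim}\label{cl:strands}
We can deterministically maintain a partition of the edges into paths with one or two edges, called \emph{strands}, each with a label $j\ge0$, such that:
\begin{enumerate}
\item[(a)] every vertex is an endpoint of at most $K_{j+1}$ strands with label $j$;
\item[(b)] every endpoint of a strand with label $j$ is an endpoint of at least $K_j/100$ strands in total.
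\end{enumerate}
The number of changes to the strands is $O(T)$.
\end{claim}

\begin{proof}
Each edge is \emph{held} by one of its endpoints. Let $s(v)$ be the number of edges held by $v$. To \emph{give} an edge to $v$, we make $v$ its holder and then label it with the largest $j$ such that $K_j\le s(v)$. A new edge is given to an arbitrary endpoint. By considering the most recently labelled one, we see that $v$ holds fewer than $K_{j+1}$ edges with label $j$.

For every $w$ and $j$, we pair up the edges at $w$ that have label $j$ and are not held by $w$, leaving at most one of them \emph{single}. The strands are the pairs and the single edges. This gives (a), and each $v$ is an endpoint of at least $s(v)$ strands.

Say that label $j$ \emph{fits} $v$ if $j=0$ or $s(v)\ge K_j/100$. After each update we apply the following rules for as long as possible, always preferring the first.
\begin{enumerate}
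\item If the label of an edge does not fit its holder, give the edge to its holder again.
\item If the label of a single edge does not fit its other endpoint $w$, give the edge to $w$.
\end{enumerate}
When neither rule applies, (b) holds. An update or an application of a rule changes $O(1)$ strands. It remains to bound the numbers $R_1$ and $R_2$ of applications of the two rules.

A \emph{tie} of type $(v,j)$ is a maximal period during which some edge with label $j$ is held by $v$, or during which it is single and $v$ is its other endpoint. The tie is \emph{anchored} if $s(v)\ge K_j$ when it starts. Every application of a rule ends a tie whose label does not fit its vertex.

The tie between an edge and its holder is always anchored. An update makes at most one edge single, and Rule~1 makes at most two. Rule~2, applied to an edge with label $j$ and holder $u$, can only make that same edge single. Its new label is at most $j-1$. Since Rule~1 did not apply, afterwards $s(u)\ge K_j/100-1\ge K_{j-1}$, so the new tie is anchored. Hence at most $T+2R_1$ ties are not anchored.

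For $j\ge1$, a \emph{collapse} of $(v,j)$ is a moment at which $s(v)<K_j/100$ for the first time since $s(v)$ was last at least $K_j$. An anchored tie that is ended by a rule was in progress at a collapse of its type. At most $K_j/100+1$ ties of type $(v,j)$ are in progress at such a moment. Each collapse is preceded by at least $K_j/2$ unit decreases of $s(v)$ from values in $[K_j/100,K_j]$, and no decrease is counted for two collapses. There are at most $T+R_2$ decreases in total. So the number $A$ of anchored ties ended by rules is at most $(T+R_2)/40$.

Finally, $R_1\le A$ and $R_2\le A+T+2R_1\le T+3A$. It follows that $R_1+R_2=O(T)$. The bound holds at every point of the process, so the rules always terminate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
We choose one endpoint of each strand as its \emph{owner}. For label $0$ the choice is arbitrary. For label $j\ge1$ the owner is a uniformly random variable, and we impose a constraint at every vertex that is an endpoint of at least $\sqrt{K_j}$ strands with label $j$: it must own at least a third of them. By Hoeffding's inequality, this fails with probability at most $\exp(-\sqrt{K_j}/18)\le K_{j+1}^{-20}$. Lemma~\ref{lem:lll}, applied to each label with $d=K_{j+1}$, maintains these constraints with $O(T)$ expected changes of owner in total.

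Let $o(v)$ be the number of strands owned by $v$. If the largest label of a strand ending at $v$ is $m\ge2$, then Claim~\ref{cl:strands} gives
\begin{equation}\label{eq:own}
o(v)\ge\frac13\Big(\frac{K_m}{100}-K_1-\sum_{i=1}^m\sqrt{K_i}\Big)\ge20K_{m-1}.
\end{equation}
A vertex becomes $i$-ready when $o(v)\ge20K_i$, and stops being $i$-ready when $o(v)<10K_i$. While it is $i$-ready, it designates $K_i$ of the strands that it owns, all with label at least $i$, as \emph{carriers of class $i$}. No strand is a carrier of two classes. A carrier that is destroyed or changes owner is replaced.

Suitable strands always exist. Indeed, let $m$ be the largest index for which $v$ is ready. Then $o(v)\ge10K_m$, while $v$ needs at most $2K_m$ carriers and owns at most $2K_m$ strands with label less than $m$. A change in $i$-readiness affects $K_i$ carriers and requires $o(v)$ to cross the interval $[10K_i,20K_i]$. These intervals are disjoint for different $i$. So the carriers undergo $O(T)$ expected changes.

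For every $w$ and $i$, we pair up the carriers of class $i$ that end at $w$ and are not owned by $w$, leaving at most one unpaired. The links are:
\begin{itemize}
\item the concatenated pairs of carriers and the unpaired carriers, with the class of their carriers;
\item the strands that are not carriers, with class equal to their label.
\end{itemize}
By the girth assumption, every link is a path. An end is sending if it is the owner's end of a carrier. Whenever the attributes of a link would change, we destroy it and create a new one.

Property (L2) holds by construction. A vertex has at most $K_{j+1}+K_j+1$ ends of class $j$, which gives (L1). A vertex with an end of class $j$ is an endpoint of a strand with label at least $j$, so (L3) follows from \eqref{eq:own}. Each change to a strand, an owner or a carrier changes $O(1)$ links, so $\E\,C=O(T)$.
\end{proof}

\subsection{Balancing the Links}

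We now prove Lemma~\ref{lem:balance}. The classes are oriented from the highest to the lowest.

\paragraph{Thresholds.} Each high link $\ell$ has a reference end and a \emph{threshold} $U_\ell$, a uniform variable in $[-1,1]$. Given a fractional value $f$ at the reference end, we \emph{round} it to $+1$ if $U_\ell<f$, and to $-1$ otherwise. For a uniform threshold the result has mean $f$. Let $\sigma$ be the orientation obtained by rounding $f=0$ with the \emph{initial} value of each threshold. Thus $\sigma$ is uniformly random and never changes during the life of a link.

\paragraph{Buffers.} For each $j\ge6$, every vertex $v$ has a buffer $Q_j(v)$. When an end of class greater than $j$ is created or destroyed at $v$, we add a record of it to $Q_j(v)$, with coefficient $+1$ or $-1$ respectively. We empty the buffer whenever it reaches $m_j=\lceil\sqrt{K_j}\,\rceil$ records. We also empty it at the end of an update if $v$ is not $j$-ready.

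For each link $\ell$ of class greater than $j$ there is a variable $\tau_{j,\ell}$, a uniformly random direction for $\ell$. \emph{Its initial value is the direction of $\ell$ in $\sigma$.} Let $z_j(v)$ be the sum, over the records in $Q_j(v)$, of the coefficient times the value of the recorded end under $\tau_j$. Set $z_j=0$ for $j\le5$.

\paragraph{Passing on the imbalance.} Suppose that $x$ is defined on all classes greater than $j$. Let $S_j(v)$ be the sum of $x$ over the ends at $v$ of class greater than $j$, and put
\[
b_j=S_j-z_j.
\]
So $b_j$ is the imbalance of the higher classes, with recent changes hidden. For $j\ge1$ it vanishes at vertices that are not $j$-ready, by (L3). Each $j$-ready vertex spreads $b_j$ evenly over its sending ends. That is, for a link of class $j$ between $v$ and $u$, the fractional value of its end at $v$ is
\begin{equation}\label{eq:f}
f=\frac{b_j(u)\,\mathbf 1[\text{the end at $u$ is sending}]-b_j(v)\,\mathbf 1[\text{the end at $v$ is sending}]}{K_j}.
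\end{equation}
For high links, $x$ is the rounding of $f$. For classes $1,\dots,5$ we set $x=f$, and for class $0$ we set $x=0$.

Let $P_j(v,u)=1/K_j$ if a link of class $j$ between $u$ and $v$ is sending at $u$, and let $P_j(v,u)=0$ otherwise. By (L2), each row and column of $P_j$ has at most $K_j+1$ nonzero entries. The sum of $f$ over the ends of class $j$ at $v$ is $(P_jb_j-b_j)(v)$. Let $y_j(v)$ be the sum of $x-f$ over these ends, so that $y_j=0$ for $j\le5$. Then for $j\ge1$,
\begin{equation}\label{eq:rec}
b_{j-1}=P_jb_j+y_j+z_j-z_{j-1},\qquad\text{and}\qquad \partial x=b_0 .
\end{equation}

\begin{definition}[Smoothness]
For $k\ge5$ and $0\le s\le5$, let $M_{k,s}=P_{k-s+1}\cdots P_{k-1}P_k$, with $M_{k,0}=I$. A vector $w\in\mathbb R^V$ is \emph{$k$-smooth} if $|\langle a,w\rangle|\le K_k^{2/3}\|a\|_2$ for every $0\le s\le 5$ and every row $a$ of $M_{k,s}$.
\end{definition}

Algorithm~\ref{alg:balance} enforces smoothness with two separate instances of Lemma~\ref{lem:lll} for each $j\ge6$. There is one constraint for each inequality in the definition. We regard a constraint as replaced by a new one whenever its row $a$ changes, or the links, fractional values or records that it involves change.

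\begin{algorithm}[H]
\textbf{Input:} The links after an update.

\textbf{Output:} A fractional orientation $x$ of the links.
\begin{enumerate}
\item Update the buffers.
\item For $j$ from the highest class down to $6$:
\begin{enumerate}
\item Redraw variables $\tau_{j,\ell}$ by Lemma~\ref{lem:lll}, so that $z_j$ is $j$-smooth and $(j-1)$-smooth.
\item Compute $b_j$, and compute $f$ on class $j$ by \eqref{eq:f}.
\item Redraw thresholds of class $j$ by Lemma~\ref{lem:lll}, so that $y_j$ is $(j-1)$-smooth.
\end{enumerate}
\item For $j=5,\dots,1$, compute $b_j$ and set $x=f$ on class $j$. Set $x=0$ on class $0$.
\end{enumerate}
\caption{Balancing the Links}\label{alg:balance}
\end{algorithm}

We first show that smoothness keeps the imbalances small.

\begin{claim}\label{cl:small}
When $b_i$ is computed, $\|b_i\|_\infty\le K_i^{3/4}$ for $i\ge1$. Moreover, $\|b_0\|_\infty\le1/(10\Delta)$.
\end{claim}

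\begin{proof}
Let $\eta_k=y_{k+1}+z_{k+1}-z_k$. It is zero for $k<5$. For $k\ge\max(i,5)$, its three terms have already been made $k$-smooth when $b_i$ is computed. By \eqref{eq:rec},
\[
b_i=\sum_{k\ge i}P_{i+1}\cdots P_k\,\eta_k .
\]
Between two given vertices there is at most one walk of $s\le5$ links whose classes are $k,k-1,\dots,k-s+1$ in this order. Otherwise the symmetric difference of two such walks would be a nonempty even subgraph with at most $40$ edges, contradicting the girth assumption. So every nonzero entry of $M_{k,s}$ equals $\prod_{r=k-s+1}^k1/K_r$, and every row $a$ satisfies
\[
\|a\|_2^2\le\prod_{r=k-s+1}^k\frac{K_r+1}{K_r^2}.
\]
Smoothness now gives $\|M_{k,s}\eta_k\|_\infty=O(K_k^{\alpha_s})$, where $\alpha_s=\frac23-\frac12\sum_{r=0}^{s-1}(10/11)^r$. Here $\alpha_0=2/3$, $\alpha_1=1/6$, $\alpha_s<-1/4$ for $s\ge2$, and $\alpha_5<-7/5$. Any further matrices in the product increase the $\ell_\infty$ norm by a factor of at most $\prod_{r\ge1}(1+1/K_r)\le2$. Hence for $i\ge1$,
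\[
\|b_i\|_\infty=O\Big(K_i^{2/3}+K_{i+1}^{1/6}+\sum_{k\ge5}K_k^{-1/4}\Big)\le K_i^{3/4}.
\]
For $i=0$, every nonzero term contains at least five matrices. So $\|b_0\|_\infty=O(K_5^{-7/5})$. Since $\Delta=O(K_5^{1.1})$, this is at most $1/(10\Delta)$.
\end{proof}

In particular, on class $j\ge1$ we always have
\begin{equation}\label{eq:fsmall}
|f|\le2K_j^{-1/4}\le1/2.
\end{equation}

\begin{claim}\label{cl:apply}
Lemma~\ref{lem:lll} applies in Steps 2(a) and 2(c) with $d=K_j^7$. The number of entering constraints is $O(dC)$ in Step~2(a), and $O(d\,(C+\TV(b_j)))$ in Step~2(c).
\end{claim}

\begin{proof}
The constraints of Step~2(a) are determined by the links, and the initial values of the variables $\tau_{j,\ell}$ are independent and uniform for fixed $j$. The constraints of Step~2(c) also depend on $b_j$. The whole trajectory of $b_j$ is determined by the initial thresholds of classes greater than $j$, the redraws of those thresholds, and the redraws of the variables $\tau_{i,\ell}$ with $i\ge j$. It is therefore independent of the thresholds of class $j$, and we may condition on it. Different instances share initial values, but this is harmless because we only add their expected costs.

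Each of $\langle a,y_j\rangle$ and $\langle a,z_j\rangle$ is a sum of independent mean-zero terms, one per link. The term of a link $uv$ lies in an interval of length $2(|a(u)|+|a(v)|)$. For $z_j$ this uses that the creation and destruction records of the same end cancel. At most $2K_{j+1}$ links contribute at any vertex, so $\sum_{uv}(|a(u)|+|a(v)|)^2\le4K_{j+1}\|a\|_2^2$. By Hoeffding's inequality, each constraint is violated with probability at most
\[
2\exp\Big(-\frac{K_{j-1}^{4/3}}{8K_{j+1}}\Big)\le 2\exp\big(-K_{j-1}^{1/10}\big)\le d^{-20}.
\]

For $k\le j$, each row and column of $M_{k,s}$ has at most $(K_j+1)^5$ nonzero entries. So each constraint reads at most $d$ variables, and each variable is read by at most $d$ constraints. For the same reason, at most $d$ constraints are replaced when a link is created or destroyed, a record is added or removed, or an entry of $b_j$ changes. At most $2C$ records are ever added to the buffers $Q_j$. Since $b_j$ is integral for $j\ge6$, its entries change at most $\TV(b_j)$ times.
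\end{proof}

It remains to bound the recourse. For $j\ge6$, let $g_j$ be the vector $x-\sigma$ on the ends of class $j$, with value zero on ends that are not currently present. Put $G_j=\E\,\TV(g_j)$ and $B_j=\E\,\TV(b_j)$.

\begin{claim}\label{cl:move}
For all $j\ge6$, with constants independent of $j$,
\[
B_j\le\sum_{i>j}G_i+O\big(CK_j^{-1/4}\big)\qquad\text{and}\qquad G_j=O\big(B_j+CK_j^{-1/4}\big).
\]
\end{claim}

\begin{proof}
Let $S_j^\sigma$ and $z_j^\sigma$ be defined like $S_j$ and $z_j$, with $\sigma$ in place of $x$ and $\tau_j$. Then
\[
b_j=(S_j-S_j^\sigma)+(S_j^\sigma-z_j^\sigma)+(z_j^\sigma-z_j).
\]
The first term has expected variation at most $\sum_{i>j}G_i$.

Creating or destroying an end changes $S_j^\sigma$ and $z_j^\sigma$ equally. So the second term changes only when a buffer is emptied, and then by a sum of at most $m_j$ independent random signs. This sum has expected absolute value at most $\sqrt{m_j}$. Full buffers are emptied at most $2C/m_j$ times. By (L3), any other nonempty buffer is emptied only when its vertex stops being $j$-ready. By (L2) this destroys $K_j$ ends, so it happens at most $2C/K_j$ times. The second term thus has expected variation $O(C/\sqrt{m_j})=O(CK_j^{-1/4})$.

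A link contributes to the third term only after $\tau_{j,\ell}$ has been redrawn. It has at most four records in the buffers $Q_j$, and each is added and removed at most once. So the variation is $O(1)$ per redraw. By Claim~\ref{cl:apply} and Lemma~\ref{lem:lll}, the expected number of redraws is $O(C/d^3)$. This proves the first bound.

For the second bound, condition on the trajectory of $b_j$, and let $N$ be the number of entering constraints in Step~2(c). First imagine performing the renewals but not the repairs. Then every threshold is uniform at all times. A change of $f$ to $f'$ changes the value of an end by $|f-f'|$ in expectation. By \eqref{eq:f}, these changes contribute $O(\TV(b_j))$ in total. When a link that has never been renewed is created or destroyed, each of its ends has $\E|x-\sigma|=|f|$. By \eqref{eq:fsmall}, these events contribute $O(CK_j^{-1/4})$. Each renewal contributes $O(1)$ more.

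Now restore the repairs. A repair affects a threshold only until its next renewal. Every change of $f$ on a link creates a new constraint, with $s=0$, that reads its threshold. So by the third property in Lemma~\ref{lem:lll}, $f$ changes fewer than $d^6$ times on this link before that renewal. Each repair therefore adds $O(d^6)$ to the variation. In expectation, renewals and repairs together contribute
\[
O\big(N/d^4+d^6N/d^{15}\big)=O\big((C+\TV(b_j))/d^3\big).
\]
Taking expectations over $b_j$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
The bounds on $x$ and $\partial x$ follow from Claim~\ref{cl:small}, \eqref{eq:rec} and \eqref{eq:fsmall}. Let $W_j=\sum_{i\ge j}G_i$, which is zero for large $j$. By Claim~\ref{cl:move}, there is a constant $c$ such that $W_j\le(1+c)W_{j+1}+cCK_j^{-1/4}$ for all $j\ge6$. Since $K_j$ grows doubly exponentially,
\[
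W_6\le cC\sum_{j\ge6}(1+c)^{j}K_j^{-1/4}=O(C).
\]
This bounds the expected number of reversals of high links. It also shows that the integer vector $b_5=S_5$ has expected variation at most $2C+W_6=O(C)$. The value of a low link is determined by the low links and the entries of $b_5$ within distance $5$ of it in the graph of low links. That graph has bounded degree, so the low links also change value $O(C)$ times in expectation.
\end{proof}

\subsection{Rounding in Bounded Degree}

We now prove Lemma~\ref{lem:round}. We round one bit at a time, and make sure that the errors from different bits occur at different vertices. Fix an integer $q\geq 1$ with $2^{-q}\le1/(10\Delta^2)$, and let $\rho=2q+1$. Distances are measured in $\Gamma$. Each round uses the following claim.

\begin{claim}\label{cl:trails}
Let $\Gamma$, $F\subseteq E(\Gamma)$ and $X\subseteq V$ undergo a fixed sequence of changes. Suppose that $\Gamma$ never has a path on $\rho+1$ vertices inside $X$. We can maintain an orientation of $F$ and a set $Z\subseteq V\setminus X$, whose vertices are at pairwise distance greater than $\rho$, such that the absolute imbalance is at most $2$ on $Z$ and at most $1$ elsewhere. Each change to the input causes $O(1)$ expected changes to the output.
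\end{claim}

\begin{proof}
Give each vertex a fair coin and each end an independent uniform priority. Let $Z$ consist of the vertices outside $X$ whose coin shows heads while all other coins within distance $\rho$ show tails. At each vertex, sort the ends of $F$ by priority and pair them consecutively. If their number is odd, the last end is left unpaired. If it is even and the vertex is in $Z$, the last two are left unpaired. The pairs partition $F$ into trails. We orient each trail consistently, and reorient only the trails that change. The imbalance bounds follow.

A change to the input can affect $Z$ and the pairings only at $O(1)$ vertices, which are determined by the input. So it suffices to show that the trail through a given edge has expected length $O(1)$.

Follow this trail in one direction, using the pairing that we would have if $Z$ were empty. The true trail is an initial part of this walk. Call an arrival at $v$ a \emph{trial} if it is the first arrival at $v$, if $v\notin X$, and if $v$ is at distance greater than $2\rho$ from all earlier trials. We reveal the priorities at a vertex on first arrival, and reveal the coins within distance $\rho$ only at trials. At each trial there is a constant conditional probability that we arrive by the last end of $v$ and that $v\in Z$. In that case the true trail goes no further. So it contains $O(1)$ trials in expectation.

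Every visited vertex outside $X$ is within distance $2\rho$ of a trial. The components of $\Gamma[X]$ have diameter less than $\rho$. Hence every visited vertex is within constant distance of a trial or of the starting edge. As the degrees are bounded, a trail with $t$ trials has $O(t+1)$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We modify $x$ in a constant number of stages. Throughout, $r=\beta+\partial x$ denotes the current error.

First round each edge to a nearest multiple of $2^{-q}$. Then $|x|\le1/2$ and $\|r\|_\infty\le1/(5\Delta)$. Next, maintain a maximal independent set $I$ of $\Gamma$. This takes $O(1)$ changes per update: if an edge joins two vertices of $I$ we remove one of them, and after each update we add uncovered vertices greedily. Each $v\notin I$ picks an edge to a neighbor in $I$ and moves its error $r(v)$ along that edge. No edge is picked twice, so $|x|\le1$. Set $X=I$ and $\gamma=2^{-q}$. Since $(\Delta+1)/(5\Delta)\le1$, the following invariant holds:
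\begin{equation}\tag{$\star$}\label{eq:inv}
\text{all values of $x$ are multiples of $\gamma$,}\qquad r=0\text{ outside }X,\qquad |r|\le1\text{ on }X.
\end{equation}

Now perform $q$ rounds, with $\gamma=2^{-q},\dots,1/4,1/2$. In each round, let $F$ be the set of edges whose values are odd multiples of $\gamma$. Apply Claim~\ref{cl:trails}, add $\gamma$ times the resulting orientation to $x$, and then add $Z$ to $X$.

The claim is applicable because $X$ is always the union of $I$ and at most $q$ sets $Z$. A path on $2q+2$ vertices inside $X$ would have $q+1$ vertices outside $I$. Two of them would lie in the same set $Z$ at distance at most $\rho$, which is impossible.

Each round establishes \eqref{eq:inv} for $2\gamma$. The values become multiples of $2\gamma$ and stay in $[-1,1]$. As $\beta$ is integral, the degree of $v$ in $F$ has the parity of $r(v)/\gamma$. A vertex outside $Z$ with even degree in $F$ keeps its error. A vertex with odd degree lies in $X$ and has $|r|\le1-\gamma$, and its error changes by $\gamma$. A vertex of $Z$ had error $0$ and now has $|r|\le2\gamma\le1$.

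After these rounds, all values lie in $\{-1,0,1\}$. Apply Claim~\ref{cl:trails} once more to orient the edges of value $0$. The error changes by at most $1$ on $X$ and by at most $2$ outside $X$, so finally $\|r\|_\infty\le2$. Each stage multiplies the expected number of changes by a constant, so the expected recourse is $O(M)$.
\end{proof}

\subsection{Carpooling for General Graphs}

We finish with the reduction of \cite{EPS24}, applied to cycles of constant length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We partition the edges into directed cycles of length at most $40$ and a graph $G'$ of girth greater than $40$, which we orient by Lemma~\ref{lem:girth}. A new edge is added to $G'$ unless it would close a cycle of length at most $40$ there. In that case, we remove the other edges of one such cycle from $G'$, orient the cycle consistently and set it aside. A deleted edge of $G'$ is simply removed. When an edge of a cycle is deleted, we dissolve the cycle and reinsert its other edges one at a time.

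Each update causes $O(1)$ reversals on cycles and $O(1)$ updates to $G'$. These updates do not depend on any random choice, so Lemma~\ref{lem:girth} applies and the expected total recourse is $O(T)$. The cycles contribute no imbalance, so the discrepancy is at most $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}

Let $L=\lceil3\log_Dn\rceil$, and write $\delta(v)=\deg^+(v)-\deg^-(v)$. We partition the oriented edges into directed cycles of length at most $2L$ and a \emph{pool}. A new edge is oriented arbitrarily and put in the pool. When an edge of a cycle is deleted, the rest of the cycle moves to the pool with its orientation unchanged. Whenever the pool contains a directed cycle of length at most $2L$, we set that cycle aside. None of this reverses an edge, and $\delta$ is always the imbalance of the pool.

\begin{lemma}\label{lem:two}
Suppose that the pool has no directed cycle of length at most $2L$, and that $\delta(u)>D$. Then the pool contains one of the following:
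\begin{enumerate}
\item a directed path of length at most $L$ from $u$ to a vertex $w$ with $\delta(w)\le D-2$;
\item two directed paths $Q,Q'$ of length $L$ from $u$ to the same vertex, such that more than $L/10$ edges of $Q'$ are not in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first case fails. Every vertex other than $u$ that is reachable from $u$ within $L$ steps has an incoming edge and imbalance at least $D-1$, so it has at least $D$ outgoing edges in the pool. The same is true of $u$. Fix $D$ outgoing edges at each of these vertices. They generate $D^L$ walks of length $L$ from $u$, and all of these walks are paths. At least $D^L/n\ge D^{2L/3}$ of them end at the same vertex. Let $Q$ be one of these.

A walk is determined by the positions at which it uses an edge outside $Q$, together with its choices at those positions. So the number of walks with at most $L/10$ edges outside $Q$ is at most
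\[
\sum_{k\le L/10}\binom LkD^k\le2^{0.47L}D^{0.1L}<D^{2L/3}.
\]
Hence a suitable $Q'$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
After each update, while some vertex $u$ has $|\delta(u)|>D$, we set aside short directed cycles and apply Lemma~\ref{lem:two}. If $\delta(u)<-D$, we apply it with all directions interchanged. In the first case we reverse the path. In the second case we reverse $Q$. The edges that lie in exactly one of $Q$ and $Q'$ then have zero imbalance at every vertex. There are more than $L/10$ and at most $2L$ of them, so they split into directed cycles of length at most $2L$, which we set aside.

Consider the excess $\sum_v\lceil\max(|\delta(v)|-D,0)/2\rceil$. An update raises it by at most $2$. A step of the first kind lowers it by at least $1$. A step of the second kind lowers the term of $u$ by $1$ and raises one other term by at most $1$. So $T$ updates cause at most $2T$ steps of the first kind. An update adds at most $2L$ edges to the pool, and a step of the second kind removes more than $L/10$, so there are at most $20T$ steps of the second kind. Each step reverses at most $L$ edges. The total recourse is therefore at most $22LT$.
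\end{proof}

\end{document}
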